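\documentclass{article}
\usepackage{amsmath, amssymb, latexsym}
\def\PP{{\bf P}}
\def\LL{{\cal L}}
\def\MM{{\cal M}}
\def\Ent{\mathop{\rm Ent}\nolimits}
\def\ord{\mathop{\rm ord}\nolimits}
\def\diam{\mathop{\rm diam}\nolimits}
\def\ra{\rightarrow}
\def\vladut{Vl\u{a}du\c{t}}

\begin{document}

\centerline{\large Nonlinear codes from modular curves over larger fields}
\vspace*{2ex}
\centerline{Claude. Autonomous unpublished manuscript}

\vspace*{5ex}

\begin{quote}
{\bf Abstract.}
We construct nonlinear codes over an alphabet of any size~$q$ from
curves over a field of $\ell\geq q$ elements.  The term
$\log_q(1+q^{-3})$ in Elkies' bound becomes
$\log_q\bigl(1+(\ell+1-q)/(q\ell^2)\bigr)$.
This improves the best asymptotic bounds known to us, both for large
square~$q$ in a range of high rates and for general alphabets.
We also prove that no construction which reads each letter from a jet
at one point, and bounds the distance by counting zeros, can guarantee
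more, except at very small distances.  For square~$q$ at intermediate
rates we do not improve Elkies' bound.
\end{quote}

\vspace*{3ex}

{\large\bf 1. Introduction.}

{\bf 1.1 Review of the known bounds.}
A code of length~$N$, size~$M$ and minimum distance~$d$ over $q$~letters
has rate $R=N^{-1}\log_q M$ and relative distance $\delta=d/N$.
As in~\cite{E2}, a pair $(R_0,\delta_0)$ of positive numbers is
{\em asymptotically feasible} if codes with $R>R_0$ and $\delta>\delta_0$
exist for arbitrarily large~$N$.  The Gilbert-Varshamov bound
gives feasibility for $\delta_0<1-1/q$ and $R_0<1-H_q(\delta_0)$, where
$$
H_q(\delta)=\delta\log_q(q-1)-\delta\log_q\delta-(1-\delta)\log_q(1-\delta).
$$

For a prime power~$\ell$, let $A(\ell)$ be the upper limit of $N/g$ as
$g\ra\infty$, over curves of genus~$g$ with $N$ rational points over the
field of $\ell$~elements.  (Our curves are smooth, projective and
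geometrically irreducible.)  One has $0<A(\ell)\leq\sqrt\ell-1$
\cite{DV,TV}, and modular curves give $A(\ell)=\sqrt\ell-1$ when
$\ell$ is a square \cite{Ihara,TVZ}.
If $q$ is a prime power, Goppa's codes reach every pair with
$R_0+\delta_0<1-1/A(q)$.  Xing~\cite{X1} raised this line by using
derivatives.  For square~$q$, Elkies~\cite{E2} raised it further, to
\begin{equation}
\label{eq:Elkies}
R_0+\delta_0<1-\frac1{A(q)}+\log_q\left(1+\frac1{q^3}\right).
\end{equation}
Niederreiter and \"Ozbudak~\cite{NO1} obtained (\ref{eq:Elkies}) for all
prime powers, and Stichtenoth and Xing~\cite{SX} found a short proof
using functions with a few poles among the evaluation points.
For certain~$\delta_0$ one gains more by a good choice of divisor class
\cite{V,Mah,NO2}.  These refinements need a set of effective divisors
to be smaller than the class group, which fails when
$\binom Nd$ is much larger than the class number.

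The field need not have the size of the alphabet.
Take a Goppa code over a field of $\ell\geq q$ elements, translate it at
random, and keep the words whose letters all lie in a fixed set of
size~$q$.  This {\em alphabet restriction}, used by Zinoviev and
Litsyn~\cite{ZL} and by Litsyn and Tsfasman~\cite{LT}, gives
feasibility for
\begin{equation}
\label{eq:LT}
R_0<1-\left(\delta_0+\frac1{A(\ell)}\right)\log_q\ell .
\end{equation}
It applies to every integer~$q$.  Even for square~$q$ it is better than
(\ref{eq:Elkies}) at high rates, since curves over larger fields have
more points.  Xing~\cite{X2} improved (\ref{eq:LT}) for $q=\ell-1$.
Codes over $\ell+1$ letters are constructed in \cite{E1,X2,LMWX}.

{\bf 1.2 The new bound.}
We show that for every integer $q\geq2$ and every prime power $\ell\geq q$,
all positive pairs with
\begin{equation}
\label{eq:new}
R_0<1-\left(\delta_0+\frac1{A(\ell)}\right)\log_q\ell
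 +\log_q\left(1+\frac{\ell+1-q}{q\ell^2}\right)
\end{equation}
are asymptotically feasible over $q$~letters.
The case $\ell=q$ is~(\ref{eq:Elkies}), and in view of~\cite{X2} we claim
novelty only for $\ell\geq q+2$.
The bound exceeds (\ref{eq:LT}) for all $\ell$ and~$\delta_0$.
It also exceeds what one gets by restricting the codes on $\ell$ or
$\ell-1$ letters given by~(\ref{eq:new}), which leaves at most
$2/(\ell^3-\ell^2)$ in place of the last fraction.
Here are two situations in which (\ref{eq:new}) gives the best bound
that we know.

{\em Square $q$, high rates.}
Fix $b$ with $0<b<1/2$, and let $q\ra\infty$ with
$\delta_0=b\,q^{-1/2}\log q$.
For $\beta>1$ the prime number theorem provides squares of primes
$\ell\sim\beta q$, and the right side of (\ref{eq:LT}) is then
$$
1-\delta_0-\bigl(b\log\beta+\beta^{-1/2}+o(1)\bigr)\,q^{-1/2}.
$$
This is largest at $\beta=1/(4b^2)$, where it exceeds both
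(\ref{eq:Elkies}) and the Gilbert-Varshamov bound.  That much is
contained in~(\ref{eq:LT}).  To it, (\ref{eq:new}) adds
$$
\log_q\left(1+\frac{4b^2(1-4b^2)+o(1)}{q^2}\right),
$$
so in this range the $q^{-3}$ of (\ref{eq:Elkies}) is replaced by a
multiple of~$q^{-2}$.
For example, take $q=64^2$ and $\delta_0=0.04$.
The Gilbert-Varshamov bound gives rate $0.9398\ldots$,
(\ref{eq:Elkies}) gives $0.9441\ldots$, and
(\ref{eq:LT}) with $\ell=89^2$ gives $0.9445\ldots$.
The last term of (\ref{eq:new}) is about $1.8\cdot10^{-9}$.
This is small, but it is more than $1000$ times the last term
of~(\ref{eq:Elkies}).

{\em General $q$.}
Let $\ell'<q\leq\ell$, where $\ell',\ell$ are consecutive squares of
prime powers.  The codes of~\cite{E1} on $\ell'+1$ letters, regarded as
codes on $q$~letters, have rate
$\log_q(\ell'+1)-(\delta_0+1/A(\ell'))\log_q\ell'$.
Since $(\log x)/(\sqrt x-1)$ decreases, (\ref{eq:LT}) is better whenever
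$$
\delta_0\leq\frac{\log\bigl(q/(\ell'+1)\bigr)}{\log(\ell/\ell')}.
$$
For instance, with $q=113$ and $\ell=121$ this holds for
$\delta_0\leq0.79$, and at $\delta_0=1/2$ the rate (\ref{eq:LT}) is
$0.391\ldots$, against $0.354\ldots$ for Gilbert-Varshamov.
Prime powers have density zero, so $\ell-q\geq2\sqrt q$ for all $q$
outside a set of density zero; also $\ell\sim q$.
Thus for almost all~$q$ the last term of (\ref{eq:new}) is at least
$\log_q(1+q^{-5/2})$.

One would most like to enlarge the last term of (\ref{eq:Elkies}) for
square~$q$ and all~$\delta_0$.  We have not done so.
Elkies asked in~\cite{E2} whether multiplicities of order greater
than~$2$ could give better codes.  Our second result answers this
negatively for a class of constructions that includes his own and those
of \cite{X1,SX,LT}.  We allow jets of any order, any rule for reading a
letter from a jet, and any frequencies of the jets, and we bound the
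distance by counting zeros.  For $q\geq4$ and
$\delta_0\geq2\log_\ell(1+1/\ell)$, the supremum of the positive rates
guaranteed in this way is exactly the right side of~(\ref{eq:new}).

Section~2 describes this class and the tree that governs it.
Section~3, which can be read independently, proves~(\ref{eq:new}).
Section~4 proves that it is optimal in the class.
Throughout, $k$ is the field of $\ell$~elements, $[\,\cdot\,]$ is $1$ or~$0$
according as the enclosed statement is true or false, and
\begin{equation}
\label{eq:W}
W:=q+\frac{\ell+1-q}{\ell^2}.
\end{equation}
The right side of (\ref{eq:new}) equals
$\log_qW-(\delta_0+1/A(\ell))\log_q\ell$.

\vspace*{2ex}

{\large\bf 2. Reading letters from jets}

{\bf 2.1 A common form for the earlier constructions.}
For $i\geq1$ let $X_i=\PP^1(k[t]/t^i)$, a set of $(\ell+1)\ell^{i-1}$
{\em jets}, and let $X_0$ be a single point.  Fix $m\geq1$.
The {\em contact} $\nu(x,y)$ of $x,y\in X_m$ is the largest $i\leq m$
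for which $x$ and~$y$ have the same image in~$X_i$.

A {\em recipe} consists of~$m$, a map $\pi$ from $X_m$ to an alphabet of
$q$~letters, and a probability distribution $p$ on~$X_m$.
Write $\Ent(p)=-\sum_xp(x)\log_\ell p(x)$.  For $\delta>0$ put
\begin{equation}
\label{eq:mu}
\mu:=\min_r\sum_{x,y}r(x,y)\,\nu(x,y),
\end{equation}
where $r$ ranges over the distributions on $X_m\times X_m$ that have both
marginals equal to~$p$ and satisfy
$\sum r(x,y)[\pi(x)\neq\pi(y)]\leq\delta$.
(The diagonal distribution is one such.)
The {\em designed rate} of the recipe at distance~$\delta$ is
\begin{equation}
\label{eq:designed}
\left(\Ent(p)-m+\mu-\frac1{A(\ell)}\right)\log_q\ell .
\end{equation}

We explain where this definition comes from; no proof below depends on
the explanation.  On an asymptotically optimal curve, Elkies
\cite{E1,E2} starts with $(1+1/\ell)^{N+o(N)}\ell^{2h-g}$ rational
sections of degree at most~$h$ of a line bundle of degree zero.
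Any two of them have total contact at most~$2h$.
At each of the $N$ points, move the jets by a random element of
${\rm PGL}_2(k[t]/t^m)$, which preserves contact.
Keep the sections whose $N$ jets then have frequencies~$p$, and
apply~$\pi$ to get words.  On average
$\ell^{2h-g+(\Ent(p)-m+o(1))N}$ sections are kept.
If the words of two of them differ in at most $\delta N$ places, the
joint frequencies of their jets are admissible in~(\ref{eq:mu}),
and so $\mu N\leq2h$.  Hence we may take $2h$ just below $\mu N$, which
gives~(\ref{eq:designed}).  If $p$ is supported on $k[t]/t^m$, the same
formula results from a Riemann-Roch space and random translations,
with the degree of the divisor in place of~$2h$.

Goppa's codes and alphabet restriction have $m=1$.
The codes of~\cite{E2} have $m=2$: there $\pi$ reads the derivative, and
$p$ is concentrated mostly above one point of~$X_1$.
The codes of~\cite{X1}, and those of~\cite{SX} once the poles are
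cleared, use larger~$m$.  These papers keep a ball of vectors of jets
instead of one frequency class.  This makes no asymptotic difference,
as the number of classes is polynomial in~$N$.

{\bf 2.2 The tree of jets.}
Join each element of $X_i$ to its image in $X_{i-1}$, for $1\leq i\leq m$,
by an edge of length~$1$.  We get a tree~$T$ (a ball in the Bruhat-Tits
tree) whose leaves form $X_m$ and whose other vertices have $\ell+1$
neighbors each.  We count the interior points of edges as points of~$T$,
and write $\rho$ for distance in~$T$.  Leaves satisfy
\begin{equation}
\label{eq:rho}
\rho(x,y)=2m-2\nu(x,y).
\end{equation}
For a nonempty set $Z$ of vertices define
$\Phi(Z)=\sum_{x\in X_m}\ell^{-\rho(x,Z)}$.

{\bf Proposition 1.}
{\em
Suppose $4\leq q\leq\ell$ and $\delta\geq2\log_\ell(1+1/\ell)$.
Then every nonempty set $Z$ of at most $q$ vertices satisfies
\begin{equation}
\label{eq:B}
\log_\ell\Phi(Z)-\frac\delta2\diam Z\;\leq\;
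B:=\max\bigl\{\log_\ell W-\delta,\ \log_\ell(1+1/\ell)\bigr\}.
\end{equation}
}

{\em Proof.}
If $a,b$ are adjacent vertices, the sum of $\ell^{-\rho(x,b)}$ over the
leaves~$x$ on the $b$~side of the edge $ab$ equals~$1$.
This follows by induction, since $b$ is either a leaf or has $\ell$
neighbors other than~$a$.  In particular $\Phi(\{z\})=1+1/\ell$ for every
vertex~$z$, which settles the case $\diam Z=0$.

If $\diam Z=1$ then $\Phi(Z)=2$.  As $W\geq4$, the left side of
(\ref{eq:B}) is at most $\frac12(\log_\ell W-\delta)\leq B/2\leq B$.

If $\diam Z=2$, let $a$ be the midpoint of two elements of~$Z$ at
distance~$2$.  Then $Z$ consists of some number $j$ of neighbors of~$a$,
and possibly $a$ itself.  If $a\notin Z$ then $j\leq q$ and
$$
\Phi(Z)=j+(\ell+1-j)\ell^{-2}\leq W.
$$
If $a\in Z$ then $2\leq j\leq q-1$ and
$\Phi(Z)=j+(\ell+1-j)\ell^{-1}\leq j+1\leq W$.

If $\diam Z\geq3$ we use $\Phi(Z)\leq\sum_{z\in Z}\Phi(\{z\})\leq q(1+1/\ell)$.
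By the hypothesis on~$\delta$, the left side of (\ref{eq:B}) is then at
most $\log_\ell q-\delta\leq B$.~~$\Box$

\vspace*{2ex}

{\large\bf 3. New codes over $q$ letters}

Alphabet restriction discards a function as soon as one of its values
falls outside the alphabet.  We keep it if there are few such values,
and pay for them in the degree of the divisor.
We also admit a few poles, following Stichtenoth and Xing~\cite{SX},
and we average over translates, following Xing~\cite{X1}.

Let $2\leq q\leq\ell$, and take as alphabet any $V\subseteq k$ with
$\#V=q$ and $0\in V$.  Fix $n\geq1$, and let $Y$ be the space of
expressions $y=a_{-n}t^{-n}+\cdots+a_{-1}t^{-1}+a_0$ with $a_i\in k$.
Let $v(y)$ be the least $i$ with $a_i\neq0$, and set $v(0)=1$.
Give each $y\in Y$ a letter and a cost:
$$
\pi(y)=\begin{cases}y&\text{if }y\in V,\\ 0&\text{otherwise;}\end{cases}
\qquad\quad
\kappa(y)=\begin{cases}0&\text{if }y\in V,\\ 1-v(y)&\text{otherwise.}\end{cases}
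$$
Thus a constant outside~$V$ costs~$1$, and a pole of order~$i$ costs $i+1$.
For all $y,y'\in Y$ we have
\begin{equation}
\label{eq:local}
v(y-y')\geq[\pi(y)=\pi(y')]-\kappa(y)-\kappa(y').
\end{equation}
Indeed, equality holds if $y,y'\in V$.  Otherwise
$K=\max(\kappa(y),\kappa(y'))$ is at least~$1$.
Then $v(y)$ and $v(y')$ are both at least $1-K$, hence so is $v(y-y')$.

There are $\ell-q$ constants outside~$V$, and $(\ell-1)\ell^i$ elements
with a pole of order~$i$.  Therefore
\begin{equation}
\label{eq:Wn}
W_n:=\sum_{y\in Y}\ell^{-2\kappa(y)}
=q+\frac{\ell-q}{\ell^2}+\sum_{i=1}^n\frac{\ell-1}{\ell^{i+2}}
=W-\ell^{-n-2}.
\end{equation}

{\bf Proposition 2.}
{\em
Suppose a curve $C/k$ of genus~$g$ has $N\geq1$ rational points.
For all integers $d,n\geq1$ there is a code in $V^N$ with minimum
distance at least~$d$ and with at least
\begin{equation}
\label{eq:size}
\frac{W_n^N\,\ell^{\,1-d-g}}{(n+1)N+1}
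\end{equation}
words.
}

{\em Proof.}
Define the cost of a vector in $Y^N$ as the sum of the costs of its
entries, and let $S_e\subseteq Y^N$ be the set of vectors of cost~$e$.
By (\ref{eq:Wn}), the sum of $\ell^{-2e}\#S_e$ over $0\leq e\leq(n+1)N$
is~$W_n^N$.  So we can fix $e$ with
\begin{equation}
\label{eq:Se}
\ell^{-2e}\,\#S_e\geq\frac{W_n^N}{(n+1)N+1}.
\end{equation}

Let $P_1,\ldots,P_N$ be the rational points.  Choose a divisor~$D$ of
degree $N-d-2e$ whose support avoids them; by weak approximation,
$(N-d-2e)P_1$ is linearly equivalent to such a divisor.
Put $G=D+n\sum_jP_j$.  Riemann's inequality, which holds in every
degree, gives
\begin{equation}
\label{eq:RR}
\#\LL(G)\geq\ell^{\,(n+1)N-d-2e+1-g}.
\end{equation}
Expand $f\in\LL(G)$ in a fixed uniformizer at each~$P_j$ and drop the
terms of positive order.  This defines a linear map $J:\LL(G)\ra Y^N$.
For $c\in Y^N$ let
$$
\MM(c)=\{f\in\LL(G)\mid J(f)-c\in S_e\}.
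$$
Each $f$ lies in $\MM(c)$ for exactly $\#S_e$ of the $\ell^{(n+1)N}$
vectors~$c$.  By (\ref{eq:Se}) and (\ref{eq:RR}), the average size of
$\MM(c)$ is at least~(\ref{eq:size}).  Fix a $c$ for which it is at least
the average.  To $f\in\MM(c)$ attach the word obtained by applying $\pi$
to each entry of $J(f)-c$.

Let $f,f'\in\MM(c)$ be distinct, and suppose their words differ in $d'$
places.  Write $y=J(f)-c$ and $y'=J(f')-c$.  Then $J(f-f')=y-y'$, so
$\ord_{P_j}(f-f')\geq v(y_j-y'_j)$.  Summing (\ref{eq:local}) gives
$$
\sum_{j=1}^N\ord_{P_j}(f-f')\geq N-d'-2e.
$$
The divisor of $f-f'$ has degree zero and is at least $-D$ away from
the~$P_j$.  Hence the left side is at most $\deg D=N-d-2e$, and
$d'\geq d$.  In particular the words are distinct, and they form the
required code.~~$\Box$

Now let $R_0,\delta_0$ be positive and satisfy~(\ref{eq:new}).
Since $W_n\ra W$, we can fix $n$ with
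$R_0<\log_qW_n-(\delta_0+1/A(\ell))\log_q\ell$.
Apply Proposition~2 with $d=\lfloor\delta_0N\rfloor+1$ to curves with
$g\ra\infty$ and $N/g\ra A(\ell)$.  The codes have $\delta>\delta_0$, and
by (\ref{eq:size}) they have $R>R_0$ once $N$ is large.
This establishes our main result.

{\bf Theorem 1.}
{\em
Let $q\geq2$ be an integer and $\ell\geq q$ a prime power.
Every pair of positive numbers $(R_0,\delta_0)$ satisfying
(\ref{eq:new}) is asymptotically feasible over an alphabet of
$q$~letters.  If $\ell$ is a square, the condition reads
$$
R_0+\left(\delta_0+\frac1{\sqrt\ell-1}\right)\log_q\ell
<\log_q\left(q+\frac{\ell+1-q}{\ell^2}\right).
$$
}

{\em Remark.}
This construction is a recipe in the sense of~\S2.1.
Multiplication by $t^n$ identifies $Y$ with $k[t]/t^{n+1}\subset X_{n+1}$,
and the contact becomes $n+v(y-y')$.  Extend $\pi$ arbitrarily, and take
$p(y)=\ell^{-2\kappa(y)}/W_n$ on~$Y$.  If $\bar\kappa$ is the mean cost,
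then $\Ent(p)=\log_\ell W_n+2\bar\kappa$, and (\ref{eq:local}) gives
$\mu\geq n+1-\delta-2\bar\kappa$.  With $m=n+1$ we get
\begin{equation}
\label{eq:attained}
\Ent(p)-m+\mu\geq\log_\ell W_n-\delta .
\end{equation}

\vspace*{2ex}

{\large\bf 4. What higher multiplicities can give}

Assume the hypotheses of Proposition~1, and let $(m,\pi,p)$ be any
recipe.  We shall show that
\begin{equation}
\label{eq:goal}
\Ent(p)-m+\mu\leq B.
\end{equation}
Linear programming duality will attach a point of~$T$ to each letter.
We then move these points to vertices, so that Proposition~1 applies.

The dual of (\ref{eq:mu}) provides functions $u_1,u_2$ on~$X_m$ and a
number $\lambda\geq0$ with $\mu=\sum_xp(x)(u_1(x)+u_2(x))-\lambda\delta$ and
$$
u_1(x)+u_2(y)\leq\nu(x,y)+\lambda\,[\pi(x)\neq\pi(y)]
$$
for all $x,y$.  Put $s=m-u_1-u_2$, so that
\begin{equation}
\label{eq:value}
\mu-m=-\sum_xp(x)s(x)-\lambda\delta.
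\end{equation}
Adding the constraints for $(x,y)$ and $(y,x)$ and using (\ref{eq:rho}),
we find
\begin{equation}
\label{eq:s}
s(x)+s(y)\geq\rho(x,y)-2\lambda\,[\pi(x)\neq\pi(y)].
\end{equation}
The case $x=y$ shows that $s\geq0$.

We use the Helly property of trees: finitely many closed balls that meet
pairwise have a common point.  By (\ref{eq:s}), the balls with centers
$x\in X_m$ and radii $s(x)+\lambda$ have a common point~$o$.
Now fix a letter.  Consider the ball of radius~$\lambda$ about~$o$,
together with the balls of radius $s(x)$ about the jets~$x$ that carry
this letter.  They meet pairwise, by (\ref{eq:s}) and the choice of~$o$,
so they too have a common point.  Taking one such point for each letter,
we get a set $Z\subset T$ of at most $q$ points with
\begin{equation}
\label{eq:Z}
\rho(o,z)\leq\lambda\quad(z\in Z),\qquad\quad
\rho(x,Z)\leq s(x)\quad(x\in X_m).
\end{equation}

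Let $ab$ be an edge containing~$o$, named so that
$\eta:=\rho(a,o)\leq1/2$.  Choose $\theta$ uniformly in $[0,1)$, and
write ${\bf E}$ for the mean over~$\theta$; thus
${\bf E}\lfloor w+\theta\rfloor=w$ for real~$w$.
If $z\in Z$ is a vertex let $z_\theta=z$.  Otherwise let $z_\theta$ be the
end of the edge through~$z$ whose distance from~$a$ is
$\lfloor\rho(a,z)+\theta\rfloor$.  Let $Z_\theta=\{z_\theta\mid z\in Z\}$.
Distance from a leaf~$x$ is an affine function on each edge, so
${\bf E}\,\rho(x,z_\theta)=\rho(x,z)$.  With (\ref{eq:Z}) this gives
\begin{equation}
\label{eq:meandist}
{\bf E}\,\rho(x,Z_\theta)\leq s(x).
\end{equation}
We claim also that
\begin{equation}
\label{eq:meandiam}
{\bf E}\,\diam Z_\theta\leq2\lambda.
\end{equation}
If $\lambda<\eta$ then $Z$ lies inside the edge~$ab$, and
$$
\diam Z_\theta\leq
\lfloor\eta+\lambda+\theta\rfloor-\lfloor\eta-\lambda+\theta\rfloor,
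$$
which has mean~$2\lambda$.  If $\lambda\geq\eta$, put
$i=\lfloor\lambda-\eta+\theta\rfloor$ and
$j=\lfloor\lambda+\eta+\theta\rfloor$, so that $0\leq i\leq j\leq i+1$.
The elements of $Z_\theta$ on the $a$~side of the edge are within $i$
of~$a$, and those on the $b$~side are within $j-1$ of~$b$.  Hence
$$
\diam Z_\theta\leq\max(2i,\,i+j,\,2j-2)=i+j,
$$
which again has mean~$2\lambda$.  This proves~(\ref{eq:meandiam}).

Finally, concavity of the logarithm gives, for each~$\theta$,
$$
\Ent(p)-\sum_xp(x)\rho(x,Z_\theta)
=\sum_{p(x)>0}p(x)\log_\ell\frac{\ell^{-\rho(x,Z_\theta)}}{p(x)}
\leq\log_\ell\Phi(Z_\theta).
$$
Together with (\ref{eq:value}), (\ref{eq:meandist}), (\ref{eq:meandiam})
and Proposition~1, this yields
$$
\Ent(p)-m+\mu\leq
{\bf E}\left(\log_\ell\Phi(Z_\theta)-\frac\delta2\diam Z_\theta\right)
\leq B,
$$
which is~(\ref{eq:goal}).

If the designed rate (\ref{eq:designed}) is positive, then
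$$
B>\frac1{A(\ell)}\geq\frac1{\sqrt\ell-1}>\log_\ell(1+1/\ell),
$$
and so $B=\log_\ell W-\delta$.  Comparing with (\ref{eq:attained}), we
reach the following conclusion.

{\bf Theorem 2.}
{\em
Let $4\leq q\leq\ell$ and $\delta_0\geq2\log_\ell(1+1/\ell)$.
If a recipe has positive designed rate at distance~$\delta_0$, that rate
is at most the right side of~(\ref{eq:new}).
The recipes of Section~3 approach this bound whenever it is positive.
In particular, for $q=\ell$ no recipe enlarges the region
(\ref{eq:Elkies}) at such a distance, whatever the order of its jets.
}

Theorem~2 limits a method; it is not an upper bound on codes.
It does not cover arguments that go beyond counting zeros, such as the
choice of divisor class in \cite{V,Mah,NO2}, nor letters that depend on
the jets at several points.  Can letters of the latter kind improve
(\ref{eq:Elkies}) at $\delta_0=1/2$ for large square~$q$?

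\end{document}
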